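\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Maximal Quantum Discord in a Thermal Environment]{Maximal Quantum Discord of Two Bosonic Modes in a Thermal Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two uncoupled bosonic modes relaxing in a thermal bath according to a Lindblad master equation, we determine the largest quantum discord that can be present at a given time. We admit all measurements and all initial states, Gaussian or not, with mean photon number at most $E$ in the measured mode. From an explicit time $t_*$ on, the supremum equals $\varphi(\mu+\eta E)-\varphi(\mu)$. Here $\varphi(x)=x\ln(1+1/x)$, $\eta$ is the fraction of the initial energy that survives, and $\mu$ is the number of thermal photons received by the measured mode. The supremum is approached by separable squeezed thermal states, although entanglement can persist beyond $t_*$. The time $t_*$ never exceeds the time of 3~dB loss, and no earlier time works for all frequencies and temperatures. We obtain the exact worst-case decay law of discord, the extension to many modes, and a sharp bound on the correlations missed by heterodyne detection. The proof rests on a no-cloning relation between quantum Fisher informations.
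\end{abstract}

\pacs{03.65.Yz, 03.67.Bg, 03.67.Mn}

\section{Introduction}

Continuous variable protocols use correlations between bosonic modes, and these correlations are degraded by loss and thermal noise \cite{wee}. Quantum discord \cite{oll} measures the part of the correlations that is inaccessible to a local measurement, and it can survive when entanglement has disappeared. Its Gaussian version was computed in Refs.~\cite{gio,ade}. Isar \cite{isar} followed this quantity for two non-resonant modes in a thermal bath, starting from squeezed thermal states. He found that it decays only asymptotically and that the decay is stronger at higher temperature. Gaussian discord can also grow under local noise \cite{cic}.

The restriction to Gaussian measurements has since been removed for Gaussian states. Pirandola \emph{et al} \cite{pir} did so for a family that contains the squeezed thermal states. The Gaussian optimality of the entanglement of formation, proved by Adesso for two modes and by Gao and Adesso in general \cite{gao}, covers the other Gaussian states through the Koashi--Winter relation \cite{koa}. These results evaluate the discord of a given Gaussian state, and they do not tell how much discord an arbitrary state can retain. The closest bound known to us is that of Adesso and Datta \cite{ade}. It concerns separable Gaussian states and implies that their discord is at most one nat. For entanglement, Gaussian states are known not to be the most robust ones \cite{sab}.

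In this paper we maximize the unrestricted discord over all initial states in the model of Ref.~\cite{isar}. We solve this problem exactly for all times $t\ge t_*$, where $t_*$ is at most the time in which the modes lose half of their initial energy. The solution holds for every temperature, including zero, and for every pair of frequencies. It shows that no entangled or non-Gaussian preparation outperforms separable squeezed thermal states in this range. We derive the resulting decay law and a bound relating classical correlations to mutual information. For $t<t_*$ we give an upper bound and show that the formula can fail, but we do not determine the exact maximum.

\section{Time evolution of two modes coupled to a thermal bath}

We put $\hbar=k=1$ and use natural logarithms. Modes $A$ and $B$ have annihilation operators $a_1=a$ and $a_2=b$, and Hamiltonian $H=\omega_1a^\dagger a+\omega_2b^\dagger b$. With the diffusion coefficients of Ref.~\cite{isar}, which make the Gibbs state at temperature $T$ stationary, the master equation is
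\begin{equation}
\frac{d\rho}{dt}=-i[H,\rho]+2\lambda\sum_{j=1,2}\left\{(N_j+1){\cal L}[a_j]\rho+N_j{\cal L}[a_j^\dagger]\rho\right\}.
\end{equation}
Here $\lambda>0$ is the dissipation constant, $N_j=(e^{\omega_j/T}-1)^{-1}$ and ${\cal L}[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$.

Let $\theta_n$ be the thermal state with mean photon number $n$. For $\eta\ge0$ and $\mu\ge\max\{0,\eta-1\}$, let $\Phi_{\eta,\mu}$ be the Gaussian channel that maps a coherent state $|\alpha\rangle$ to $\theta_\mu$ displaced by $\sqrt\eta\,\alpha$. It changes a mean photon number $E$ into $\mu+\eta E$, and
\begin{equation}
\Phi_{\eta',\mu'}\circ\Phi_{\eta,\mu}=\Phi_{\eta'\eta,\;\mu'+\eta'\mu}.\label{comp}
\end{equation}
Up to local phase rotations, which do not affect correlations, every initial state evolves as
\begin{equation}
\rho(t)=(\Phi_{\eta,\mu_1}\otimes\Phi_{\eta,\mu_2})\rho(0),\qquad \eta=e^{-2\lambda t},\quad \mu_j=(1-\eta)N_j.
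\end{equation}
We also need two channels defined for $G\ge1$. The quantum-limited amplifier is ${\cal A}_G=\Phi_{G,G-1}$. The channel $\Lambda_G=\Phi_{G,G}=\Phi_{1,1}\circ{\cal A}_G$ performs heterodyne detection and, for outcome $z$, prepares $|\sqrt G z\rangle$. When applied to a bipartite state, these two channels act on $B$.

The channel $\Phi_{\eta,\mu}$ is antidegradable \cite{car} if
\begin{equation}
\eta>0,\qquad \mu\ge\max\{0,\eta-1/2\}.\label{anti}
\end{equation}
We use an explicit form of this fact. Send a mode $b$ through pure loss with transmissivity $2\eta/(2\mu+1)\le1$, an amplifier with gain $2\mu+1$, and a balanced beam splitter. With three auxiliary vacuum modes $u,v,w$, the outputs of the beam splitter are
\begin{equation}
b_{1,2}=\sqrt\eta\,b+\gamma u+\sqrt\mu\,v^\dagger\pm\frac{w}{\sqrt2},\qquad \gamma=\sqrt{\mu+1/2-\eta}.\label{clone}
\end{equation}
Each output taken alone realizes $\Phi_{\eta,\mu}$.

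A state $\sigma$ of $AB$ is called \emph{two-extendible} if some state of $A_1A_2B$ has $\sigma$ as its marginal on both $A_1B$ and $A_2B$. This property is preserved by mixtures and local channels. By Eq.~(\ref{clone}), a channel satisfying (\ref{anti}) and acting on $A$ makes every state two-extendible.

For the thermal bath, condition (\ref{anti}) reads $\eta\le(2N_j+1)/(2N_j+2)$. It holds for both modes exactly when
\begin{equation}
t\ge t_*=\frac1{2\lambda}\ln\frac{2}{1+e^{-\omega/T}},\qquad \omega=\max\{\omega_1,\omega_2\}.\label{tstar}
\end{equation}
Thus $t_*\le(\ln2)/2\lambda$, with equality at $T=0$.

\section{Dynamics of the maximal quantum correlations}

\subsection{Maximal quantum discord}

The mutual information $I(\rho)=I(A:B)$ is the relative entropy of $\rho$ with respect to $\rho_A\otimes\rho_B$. It is finite if $B$ has finite energy, since $I\le2S(\rho_B)$. The classical correlations $C(\rho)$ are the supremum, over all measurements on $B$, of the mutual information between $A$ and the outcome. The discord is $D=I-C$. We write $I_{\rm het}$ for the mutual information obtained with heterodyne detection. Data processing gives
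\begin{equation}
I(\Lambda_G\rho)\le I_{\rm het}(\rho)\le C(\rho).\label{het}
\end{equation}
We define
\begin{equation}
\varphi(x)=x\ln(1+1/x),\qquad g(x)=S(\theta_x)=\varphi(x)+\ln(1+x).
\end{equation}
The function $\varphi$ is concave and increases from $\varphi(0)=0$ to $\varphi(\infty)=1$. The quantity we want is
\begin{equation}
{\cal D}(t,E)=\sup\left\{D(\rho(t)):\ {\rm Tr}[\rho(0)b^\dagger b]\le E\right\}.
\end{equation}
No condition is imposed on mode $A$.

\begin{theorem}\label{main}
For all $T\ge0$, $\omega_1,\omega_2>0$, $E\ge0$ and $t\ge t_*$,
\begin{equation}
{\cal D}(t,E)=\varphi(\mu_2+\eta E)-\varphi(\mu_2).\label{result}
\end{equation}
The supremum is approached by separable squeezed thermal initial states.
\end{theorem}

We first prove the lower bound. A squeezed thermal state is a centred Gaussian state with $\langle a^\dagger a\rangle=n_A$, $\langle b^\dagger b\rangle=n_B$, $\langle ab\rangle=c\ge0$ and $\langle a^2\rangle=\langle b^2\rangle=\langle a^\dagger b\rangle=0$. For such a state heterodyne detection is optimal among all measurements \cite{pir}, and
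\begin{eqnarray}
D=g(n_B)-g(\nu_+)-g(\nu_-)+g\Big(n_A-\frac{c^2}{n_B+1}\Big),\label{sts}\\
2\nu_\pm=\sqrt{(n_A+n_B+1)^2-4c^2}-1\pm(n_A-n_B).\nonumber
\end{eqnarray}
Take the initial state with parameters $(n_A,n_B,c^2)=(K,E,KE)$. It is a Gaussian mixture of products of coherent states, and it belongs to the extremal family of Ref.~\cite{ade}. At time $t$ its parameters are $n_A=\mu_1+\eta K$, $n_B=\mu_2+\eta E$ and $c^2=\eta^2KE$. For $K\to\infty$ we have $c^2/n_A\to\eta E$, so that
\[
\nu_-\to\mu_2,\qquad \frac{\nu_+}{n_A}\to1,\qquad 1-\frac{c^2}{n_A(n_B+1)}\to\frac{\mu_2+1}{n_B+1}.
\]
Since $g(x)=1+\ln x+o(1)$ for large $x$, Eq.~(\ref{sts}) tends to
\[
g(n_B)-g(\mu_2)-\ln\frac{n_B+1}{\mu_2+1}=\varphi(n_B)-\varphi(\mu_2).
\]

The upper bound follows from a more general statement, in which $A$ is an arbitrary quantum system with a separable Hilbert space.

\begin{theorem}\label{gen}
Let $\sigma$ be two-extendible, with finite mean photon number $E$ in $B$, and let $(\eta,\mu)$ satisfy (\ref{anti}). Put $\rho=({\rm id}\otimes\Phi_{\eta,\mu})\sigma$ and $n=\mu+\eta E$. Then, for $G\ge\max\{1,1/\eta\}$,
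\begin{equation}
\fl I(\rho)-I(\Lambda_G\rho)\le g(n)-g(Gn+G)+g(G\mu+G-1)-g(\mu)+\ln(1+2/G).\label{finiteG}
\end{equation}
Consequently
\begin{equation}
D(\rho)\le I(\rho)-I_{\rm het}(\rho)\le\varphi(n)-\varphi(\mu).\label{gap}
\end{equation}
\end{theorem}

Inequality (\ref{gap}) follows from (\ref{het}) and (\ref{finiteG}) as $G\to\infty$. For $t\ge t_*$ we can apply it to $\sigma=(\Phi_{\eta,\mu_1}\otimes{\rm id})\rho(0)$ with $\mu=\mu_2$. Since $\varphi$ is increasing, this completes the proof of Theorem~\ref{main}.

The next three subsections prove (\ref{finiteG}), using several known ideas. Fisher information was integrated along a Gaussian semigroup by K\"onig and Smith \cite{kon}. De Palma \cite{dep} treated heterodyne detection with quantum memory as a limit of amplification. The metrics $J_s$ below are those in the integral representation of Lesniewski and Ruskai \cite{les}, and the use of commuting outputs is familiar from Gaussian cloning \cite{cer}. The new steps are Lemmas~\ref{unc} and \ref{amp}.

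\subsection{No-cloning relation for Fisher information}

We call $\sigma$ \emph{regular} if $A$ has finite dimension and $\sigma=\sigma_0+\varepsilon\,1_A\otimes\theta_e$, where $\varepsilon,e>0$ and $\sigma_0\ge0$ is supported on finitely many Fock levels of $B$. Such a state lies between two positive multiples of $1_A\otimes\theta_e$. Therefore $\rho=({\rm id}\otimes\Phi_{\eta,\mu})\sigma$ lies between two positive multiples of $1_A\otimes\theta_{\mu+\eta e}$. By operator monotonicity of the logarithm,
\begin{equation}
0\le-\ln\rho\le{\rm const}\,(\hat n+1),\qquad \hat n=b^\dagger b.\label{logbound}
\end{equation}
Write $\rho=\sum_ip_i|i\rangle\langle i|$. All $p_i$ are positive, and both $\rho$ and its eigenvectors have finite moments of $\hat n$ of every order. With $b_{ij}=\langle i|b|j\rangle$, the canonical commutation relation gives
\begin{equation}
\sum_{i,j}|b_{ij}|^2(p_i-p_j)=1.\label{ccr}
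\end{equation}
For $0<s<1$ we define the Fisher information
\begin{equation}
J_s=\sum_{i,j}|b_{ij}|^2\frac{(p_i-p_j)^2}{sp_i+(1-s)p_j}.
\end{equation}
It is positive by (\ref{ccr}), and it is finite because the fraction is at most $p_i/s+p_j/(1-s)$.

Let $X$ range over operators with finitely many nonzero entries in the basis $|i\rangle$. We have $\langle[X,b^\dagger]\rangle=\sum X_{ij}\overline{b_{ij}}(p_i-p_j)$, so the Cauchy--Schwarz inequality and its equality case give
\begin{equation}
J_s^{-1}=\inf\left\{s\langle XX^\dagger\rangle+(1-s)\langle X^\dagger X\rangle:\ \langle[X,b^\dagger]\rangle=1\right\}.\label{var}
\end{equation}

\begin{lemma}\label{unc}
Let $\sigma$ be regular and two-extendible, and let $(\eta,\mu)$ satisfy (\ref{anti}). Define $q_s$ by
\begin{equation}
J_s^{-1}=\mu+s(1-\eta)+s\eta\,q_s.\label{qdef}
\end{equation}
Then $q_s$ is nonnegative and nonincreasing in $s$, and $q_s\,q_{1-s}\ge1$.
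\end{lemma}

\noindent\emph{Proof.} Let $\Psi$ be a purification of the extension of $\sigma$ to $A_1A_2B$, tensored with the vacua of $u,v,w$. We apply (\ref{clone}) in the Heisenberg picture. The pairs $(A_1,b_1)$ and $(A_2,b_2)$ are then both in the state $\rho$. Take two operators $X,Y$ admissible in (\ref{var}), and let $X$ act on the first pair and $Y$ on the second. All vectors below have finite photon number moments of every order, which justifies the operations with ladder operators.

The operators
\[
u^\dagger-\gamma b_1^\dagger,\qquad w^\dagger-b_1^\dagger/\sqrt2,\qquad v+\sqrt\mu\,b_1^\dagger
\]
commute with $b_1$ and $b_1^\dagger$. They are therefore linear in the other three output modes, and they commute with $X$. From $\langle[X,b_1^\dagger]\rangle=1$ and $u\Psi=v\Psi=w\Psi=0$ we get
\[
\langle Xu^\dagger\rangle=\gamma,\qquad \langle Xw^\dagger\rangle=1/\sqrt2,\qquad \langle vX\rangle=\sqrt\mu.
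\]
The same holds for $Y$, with the sign of $w$ reversed. The vectors $u^\dagger\Psi$, $v^\dagger\Psi$, $w^\dagger\Psi$ are orthonormal, so
\begin{eqnarray*}
X\Psi=\sqrt\mu\,v^\dagger\Psi+x,\qquad &X^\dagger\Psi=\gamma u^\dagger\Psi+w^\dagger\Psi/\sqrt2+x',\\
Y\Psi=\sqrt\mu\,v^\dagger\Psi+y,\qquad &Y^\dagger\Psi=\gamma u^\dagger\Psi-w^\dagger\Psi/\sqrt2+y',
\end{eqnarray*}
where $x,y$ are orthogonal to $v^\dagger\Psi$ and $x',y'$ are orthogonal to $u^\dagger\Psi$ and $w^\dagger\Psi$. Hence
\[
\langle X^\dagger X\rangle=\mu+\|x\|^2,\qquad \langle XX^\dagger\rangle=\mu+1-\eta+\|x'\|^2.
\]
Inserting this and the same relations for $Y$ in (\ref{var}), we obtain
\begin{equation}
\fl \eta q_s=\inf_X\Big(\|x'\|^2+\frac{1-s}{s}\|x\|^2\Big),\qquad
\eta q_{1-s}=\inf_Y\Big(\|y'\|^2+\frac{s}{1-s}\|y\|^2\Big).\label{qinf}
\end{equation}
This shows that $q_s$ is nonnegative and nonincreasing.

Since $X$ and $Y^\dagger$ act on different pairs, $\langle Y^\dagger X\rangle=\langle XY^\dagger\rangle$. In terms of the decomposition above, this reads
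\[
\mu+\langle y,x\rangle=\gamma^2-1/2+\langle x',y'\rangle=\mu-\eta+\langle x',y'\rangle.
\]
Thus $\eta\le\|x'\|\|y'\|+\|x\|\|y\|$. By the Cauchy--Schwarz inequality, the product of the two brackets in (\ref{qinf}) is at least $\eta^2$. As $X$ and $Y$ are chosen independently, $q_sq_{1-s}\ge1$. \hfill$\square$

\subsection{Entropy production under amplification}

For an uncorrelated coherent input, $J_s=1/(\mu+s)$ and $q_s=1$. Lemma~\ref{unc} allows $J_s$ to exceed this value for $s>1/2$, but only if $J_{1-s}$ falls below its coherent value. In the entropy production of an amplifier, the decrease always outweighs the excess.

\begin{lemma}\label{amp}
Under the assumptions of Lemma~\ref{unc}, for every $G\ge1$,
\begin{equation}
S({\cal A}_G\rho)-S(\rho)\le g(G\mu+G-1)-g(\mu).\label{gain}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We first assume $\mu>0$ and show that
\begin{equation}
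1+\int_0^1(1-s)J_s\,ds\le(\mu+1)\ln(1+1/\mu).\label{integral}
\end{equation}
Fix $0<s\le1/2$, and put $r=1-s$ and $q=q_s$. Lemma~\ref{unc} gives $q\ge q_r$ and $qq_r\ge1$, so $q\ge1$ and $q_r\ge1/q$. Condition (\ref{anti}) gives $\mu+r\ge\eta$, that is,
\begin{equation}
\mu+r-r\eta\ge s\eta.\label{slope}
\end{equation}
From (\ref{qdef}) we obtain
\begin{eqnarray*}
r\Big(\frac1{\mu+s}-J_s\Big)=\frac{rs\eta(q-1)}{(\mu+s)[\mu+s+(q-1)s\eta]},\\
s\Big(J_r-\frac1{\mu+r}\Big)\le\frac{rs\eta(q-1)}{(\mu+r)[\mu+r+(q-1)(\mu+r-r\eta)]}.
\end{eqnarray*}
By $r\ge s$ and (\ref{slope}), the second denominator is at least as large as the first. Therefore
\[
rJ_s+sJ_r\le\frac r{\mu+s}+\frac s{\mu+r}.
\]
Integration over $0<s\le1/2$ gives (\ref{integral}), because $\int_0^1(1-s)(\mu+s)^{-1}ds=(\mu+1)\ln(1+1/\mu)-1$.

Now let $\mu\ge0$ and put $\rho_\tau={\cal A}_{e^\tau}\rho$. By (\ref{comp}), $\rho_\tau$ is the output of $\sigma$ under the channel with parameters
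\[
\eta_\tau=e^\tau\eta,\qquad \mu_\tau=e^\tau(\mu+1)-1.
\]
These satisfy (\ref{anti}), since $\mu_\tau+1-\eta_\tau=e^\tau(\mu+1-\eta)\ge1/2$. Moreover, $\mu_\tau>0$ for $\tau>0$.

The state $\rho_\tau$ also equals ${\cal A}_{(\mu+1)e^\tau}$ applied to the regular state $({\rm id}\otimes\Phi_{\eta/(\mu+1),0})\sigma$. An amplifier maps thermal states to thermal states, and it acts on Fock matrix units as
\[
\fl {\cal A}_G(|k\rangle\langle l|)=G^{-1-(k+l)/2}\sum_{j\ge0}(1-1/G)^j\sqrt{{k+j\choose j}{l+j\choose j}}\;|k+j\rangle\langle l+j|.
\]
The coefficients and their derivatives decay geometrically in $j$, locally uniformly in $G$. Hence $\rho_\tau$ is differentiable in the norm $\|(\hat n+1)^{1/2}\,\cdot\,(\hat n+1)^{1/2}\|_1$, with derivative ${\cal L}[b^\dagger]\rho_\tau$. Its entropy is continuous in $\tau$, since the energy is locally bounded and $A$ has finite dimension.

Positivity of the relative entropy gives
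\[
S(\rho_{\tau+\delta})-S(\rho_\tau)\le-{\rm Tr}[(\rho_{\tau+\delta}-\rho_\tau)\ln\rho_\tau].
\]
By (\ref{logbound}) we may divide by $\delta$ and let $\delta\downarrow0$ under the trace. In the eigenbasis of $\rho_\tau$, the upper right derivative of $S(\rho_\tau)$ is thus at most
\begin{equation}
-{\rm Tr}[({\cal L}[b^\dagger]\rho_\tau)\ln\rho_\tau]=\sum_{i,j}|b_{ij}|^2p_i\ln\frac{p_i}{p_j}.\label{rate}
\end{equation}
The sums containing $\ln p_i$ and $\ln p_j$ converge separately, by (\ref{logbound}) and ${\rm Tr}\,\rho_\tau\hat n^2<\infty$. Taylor's formula for $x\ln x$ reads
\[
p_i\ln\frac{p_i}{p_j}=p_i-p_j+\int_0^1(1-s)\frac{(p_i-p_j)^2}{sp_i+(1-s)p_j}\,ds.
\]
Together with (\ref{ccr}), it shows that (\ref{rate}) equals the left side of (\ref{integral}) for the state $\rho_\tau$. For $\tau>0$ this is at most
\[
(\mu_\tau+1)\ln(1+1/\mu_\tau)=\frac{d}{d\tau}g(\mu_\tau).
\]
The continuous function $S(\rho_\tau)-g(\mu_\tau)$ is therefore nonincreasing on $\tau\ge0$, which proves (\ref{gain}). \hfill$\square$

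\subsection{Mutual information lost in heterodyne detection}

We now prove (\ref{finiteG}), first for regular $\sigma$. The marginal on $A$ is unchanged by $\Lambda_G$, so
\begin{equation}
\fl I(\rho)-I(\Lambda_G\rho)=[S(\rho_B)-S(\Lambda_G\rho_B)]+[S({\cal A}_G\rho)-S(\rho)]+[S(\Lambda_G\rho)-S({\cal A}_G\rho)].\label{three}
\end{equation}

The relative entropy of $\rho_B$ with respect to $\theta_n$ is $g(n)-S(\rho_B)$. After $\Lambda_G$ it becomes $g(Gn+G)-S(\Lambda_G\rho_B)$, and it cannot increase. Hence the first bracket in (\ref{three}) is at most $g(n)-g(Gn+G)$. The second bracket is bounded by Lemma~\ref{amp}.

The third bracket is the Holevo information of the states obtained by displacing ${\cal A}_G\rho$ on $B$ by a complex Gaussian variable $\xi$ with $\langle|\xi|^2\rangle=1$. For $G\eta\ge1$, Eq.~(\ref{comp}) gives
\[
{\cal A}_G\circ\Phi_{\eta,\mu}=\Phi_{1,h}\circ{\cal A}_{G\eta},\qquad h=G(\mu+1-\eta)\ge G/2.
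\]
The channel $\Phi_{1,h}$ is itself a random displacement by an independent Gaussian variable $\zeta$ with $\langle|\zeta|^2\rangle=h$. The signal states can thus be prepared from the classical variable $\xi+\zeta$. By data processing, their Holevo information is at most
\[
I(\xi:\xi+\zeta)=\ln(1+1/h)\le\ln(1+2/G).
\]
Adding the three bounds gives (\ref{finiteG}) for regular $\sigma$.

To remove regularity, let $P_k$ project on the first $k$ vectors of a fixed basis, which for $B$ is the Fock basis. Define the truncation channel
\[
\Pi_k(X)=P_kXP_k+{\rm Tr}[(1-P_k)X]\,|0\rangle\langle0|.
\]
Suppose first that $A$ has finite dimension $d$. The states
\[
(1-1/k)({\rm id}\otimes\Pi_k)\sigma+(kd)^{-1}1_A\otimes\theta_1
\]
are regular and two-extendible. They converge to $\sigma$ in trace norm, and their mean photon numbers converge to $E$. Mutual information is continuous when one of the two systems has a fixed finite dimension \cite{win}. Thus (\ref{finiteG}) passes to the limit.

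For general $A$, apply this result to $(\Pi_d\otimes{\rm id})\sigma$, with output $\rho_d$. Lower semicontinuity of the relative entropy gives $I(\rho)\le\liminf_dI(\rho_d)$, and data processing gives $I(\Lambda_G\rho_d)\le I(\Lambda_G\rho)$. Hence (\ref{finiteG}) holds for $\sigma$, and Theorems~\ref{gen} and \ref{main} are proved. \hfill$\square$

\subsection{Decay of discord and classical correlations}

Theorem~\ref{main} shows that discord tends to zero for every initial state with finite energy in the measured mode. For fixed $E>0$ and $t\to\infty$, the slowest possible decay is
\begin{eqnarray}
{\cal D}(t,E)\sim E\Big[\frac{\omega_2}{T}-1+e^{-\omega_2/T}\Big]e^{-2\lambda t}\qquad&(T>0),\\
{\cal D}(t,E)\sim 2\lambda t\,E\,e^{-2\lambda t}&(T=0).
\end{eqnarray}
The square bracket is $\varphi'(N_2)$. By comparison, Eq.~(\ref{sts}) gives $D=O(e^{-4\lambda t})$ for any fixed squeezed thermal state at $T>0$, because $c(t)^2=\eta^2c(0)^2$. At a fixed time $t\ge t_*$, concavity of $\varphi$ implies that ${\cal D}$ decreases with the temperature.

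The decay is not uniform in the energy. For $t\ge t_*$,
\begin{equation}
\sup_E{\cal D}(t,E)=1-\varphi(\mu_2)\le1,
\end{equation}
which tends to $1-\varphi(N_2)>0$. The one-nat bound for separable Gaussian states \cite{ade} therefore applies after $t_*$ to all states with finite energy in $B$, with a sharp thermal correction.

These states can be entangled. A squeezed thermal state is entangled exactly when $c^2>n_An_B$ \cite{sim}. For an initial two-mode squeezed vacuum with $E>0$ photons per mode, this condition becomes
\[
\eta E(\eta-\mu_1-\mu_2)>\mu_1\mu_2.
\]
At $T=0$ it holds for all times. For resonant modes at $T>0$ we have $\eta-2\mu_2=1-\eta>0$ at $t=t_*$, so it holds beyond $t_*$ when $E$ is large. Ref.~\cite{isar} reports sudden death also at $T=0$, but for initial states with equal position and momentum variances, which are in general locally squeezed relative to the ground states of the oscillators. Theorem~\ref{main} covers both kinds of state.

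For the classical correlations, inequality (\ref{gap}) gives
\begin{equation}
C(\rho(t))\ge I_{\rm het}(\rho(t))\ge I(\rho(t))-{\cal D}(t,E),\qquad t\ge t_*.
\end{equation}
A single fixed measurement thus extracts the total correlations of every state, up to the smallest possible state-independent loss. A state that is classical on $A$ is two-extendible, so Theorem~\ref{gen} applies also to any discrete signal ensemble with mean photon number $E$ sent through a channel satisfying (\ref{anti}). Its Holevo information exceeds its heterodyne information by at most
\[
[g(n)-g(\mu)]-\ln\frac{n+1}{\mu+1},
\]
which is the gap for Gaussian-modulated coherent states.

The result extends to $k$ pairs of modes $A_jB_j$ in the bath, with arbitrary joint initial states and collective measurements on $B_1\ldots B_k$. Let $E_j$ bound the initial mean photon number of $B_j$, let $\mu_{2,j}$ be its thermal noise, and define $t_*$ with the largest frequency. Then for $t\ge t_*$
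\begin{equation}
\sup D(\rho(t))=\sum_{j=1}^k\left[\varphi(\mu_{2,j}+\eta E_j)-\varphi(\mu_{2,j})\right].
\end{equation}
For the upper bound, apply $\Lambda_G$ to one mode at a time, $B_j\to B_j'$. Let $A$ denote all unmeasured modes and $R$ the other measured modes at that stage. The chain rule and $I(R:B_j')\le I(R:B_j)$ give
\[
I(A:B_jR)-I(A:B_j'R)\le I(AR:B_j)-I(AR:B_j').
\]
Every mode in $AR$ has passed through a channel of the form (\ref{clone}), so (\ref{finiteG}) applies with $AR$ in place of $A$. We sum over $j$ and let $G\to\infty$.

For the lower bound, take products of the states used in Section~3.1. Each factor is a two-mode squeezed vacuum with a phase-insensitive Gaussian channel applied to $A_j$ \cite{pir}. Coherent states minimize the output entropy of any tensor product of such channels \cite{ghg}. Heterodyne detection therefore remains optimal, and the discords add.

\subsection{Quantum discord at early times}

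Formula (\ref{result}) does not hold at all times. At $t=0$ a two-mode squeezed vacuum with $E>0$ has $D=g(E)>\varphi(E)$, and by continuity the violation persists for short times.

Moreover, $(\ln2)/2\lambda$ is the earliest time from which (\ref{result}) holds for all parameters. To see this, take $T>0$ and the same initial state, so that $n_A=\mu_1+\eta E$, $n_B=\mu_2+\eta E$ and $c^2=\eta^2E(E+1)$. For small $E$, the two numbers $\nu_\pm$ are
\[
n_A-\frac{c^2}{\mu_1+\mu_2+1}+O(E^2),\qquad n_B-\frac{c^2}{\mu_1+\mu_2+1}+O(E^2).
\]
With $\beta=\ln(1+1/\mu_2)$, expansion of (\ref{sts}) gives
\begin{equation}
\lim_{E\to0}\frac{D(\rho(t))}{\varphi(\mu_2+\eta E)-\varphi(\mu_2)}
=\frac{\eta\,[(\mu_2+1)\beta-\varphi(\mu_1)]}{(\mu_1+\mu_2+1)[(\mu_2+1)\beta-1]}.
\end{equation}
Let first $\omega_1\to\infty$ and then $\omega_2\to0$, so that $\mu_1\to0$ and $\mu_2\to\infty$. The ratio tends to $2\eta$. Thus for every $1/2<\eta<1$ and every $T>0$ there are frequencies for which an entangled state exceeds (\ref{result}).

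A standard Gaussian extremality argument gives a weaker bound that is valid at all times:
\begin{equation}
{\cal D}(t,E)\le D_1(t,E).\label{alltimes}
\end{equation}
Here $D_1$ is the expression (\ref{sts}) with $n_A=E$, $n_B=\mu_2+\eta E$ and $c^2=\eta E(E+1)$. It is the discord of a two-mode squeezed vacuum when only mode $B$ is coupled to the bath.

To prove (\ref{alltimes}), let $R$ purify the initial state $\vartheta$ of $B$. Take Gaussian isometric dilations of $\Phi_{\eta,\mu_2}$, with environment $W$, and of $\Lambda_G:B\to B'$, with environment $F$. Since $A$ is obtained from $R$ by a channel, (\ref{het}) and strong subadditivity give
\[
D(\rho(t))\le I(A:F|B')\le I(R:F|B')=S(F|B')+S(F|W).
\]
The right side is concave in $\vartheta$ and invariant under phase rotations. It does not decrease when $\vartheta$ is replaced by the Gaussian state with the same first and second moments \cite{eis}. After phase averaging, it is therefore bounded by its value on the thermal state with the same energy. That value is nonnegative and concave in the energy, hence nondecreasing. For $\vartheta=\theta_E$ it equals $I(R:B)-I(R:B')$. As $G\to\infty$, $I(R:B')$ tends to $g(E)-g(E-c^2/(n_B+1))$, and the difference tends to $D_1$.

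\section{Summary}

We maximized the quantum discord of two bosonic modes in a thermal bath over all initial states with bounded energy in the measured mode, with no restriction on the measurement. For $t\ge t_*$ the supremum is $\varphi(\mu_2+\eta E)-\varphi(\mu_2)$. It is approached by separable squeezed thermal states as the energy of the unmeasured mode grows, so entanglement and non-Gaussianity give no advantage in this range. The formula determines the slowest possible decay of discord, bounds the correlations missed by heterodyne detection, and is additive over pairs of modes.

The time $t_*$ is at most $(\ln2)/2\lambda$, and this uniform value is optimal. At earlier times entangled states can exceed the formula, and we have only the upper bound (\ref{alltimes}). The exact maximum for $0<t<t_*$ remains open, as does the maximum under energy constraints on both modes.

\section*{References}
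\begin{thebibliography}{99}
\bibitem{wee} Weedbrook C \emph{et al} 2012 \emph{Rev. Mod. Phys.} {\bf 84} 621
\bibitem{oll} Ollivier H and Zurek W H 2001 \emph{Phys. Rev. Lett.} {\bf 88} 017901; Henderson L and Vedral V 2001 \emph{J. Phys. A} {\bf 34} 6899
\bibitem{gio} Giorda P and Paris M G A 2010 \emph{Phys. Rev. Lett.} {\bf 105} 020503
\bibitem{ade} Adesso G and Datta A 2010 \emph{Phys. Rev. Lett.} {\bf 105} 030501
\bibitem{isar} Isar A 2013 Quantum correlations of two-mode Gaussian systems in a thermal environment, arXiv:1301.0549
\bibitem{cic} Ciccarello F and Giovannetti V 2011 Local-channel-induced rise of quantum correlations in continuous-variable systems, arXiv:1108.2143
\bibitem{pir} Pirandola S, Spedalieri G, Braunstein S L, Cerf N J and Lloyd S 2014 \emph{Phys. Rev. Lett.} {\bf 113} 140405
\bibitem{gao} Adesso G 2026 Optimality of Gaussian entanglement of formation, arXiv:2608.01909; Gao Y and Adesso G 2026 Entanglement cost and classical capacity of multimode Gaussian states and channels, arXiv:2611.22915
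\bibitem{koa} Koashi M and Winter A 2004 \emph{Phys. Rev. A} {\bf 69} 022309
\bibitem{sab} Sabapathy K K, Ivan J S and Simon R 2011 \emph{Phys. Rev. Lett.} {\bf 107} 130501; Filippov S N and Ziman M 2014 \emph{Phys. Rev. A} {\bf 90} 010301(R)
\bibitem{car} Caruso F, Giovannetti V and Holevo A S 2006 \emph{New J. Phys.} {\bf 8} 310; Lami L, Khatri S, Adesso G and Wilde M M 2019 \emph{Phys. Rev. Lett.} {\bf 123} 050501
\bibitem{kon} K\"onig R and Smith G 2014 \emph{IEEE Trans. Inf. Theory} {\bf 60} 1536
\bibitem{dep} De Palma G 2018 \emph{Lett. Math. Phys.} {\bf 108} 2139
\bibitem{les} Lesniewski A and Ruskai M B 1999 \emph{J. Math. Phys.} {\bf 40} 5702
\bibitem{cer} Cerf N J, Ipe A and Rottenberg X 2000 \emph{Phys. Rev. Lett.} {\bf 85} 1754
\bibitem{win} Alicki R and Fannes M 2004 \emph{J. Phys. A} {\bf 37} L55; Winter A 2016 \emph{Commun. Math. Phys.} {\bf 347} 291
\bibitem{sim} Simon R 2000 \emph{Phys. Rev. Lett.} {\bf 84} 2726
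\bibitem{ghg} Giovannetti V, Holevo A S and Garc\'ia-Patr\'on R 2015 \emph{Commun. Math. Phys.} {\bf 334} 1553
\bibitem{eis} Eisert J and Wolf M M 2005 Gaussian quantum channels, arXiv:quant-ph/0505151
\end{thebibliography}

\end{document}
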